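\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}
\numberwithin{equation}{subsection}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\DeclareMathOperator{\Ball}{Ball}
\DeclareMathOperator{\Row}{Row}
\DeclareMathOperator{\Col}{Col}
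\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\dist}{dist}
\newcommand{\ip}[1]{\langle #1\rangle}

\begin{document}

\title{Norming, Multiplicity, and Cyclic Vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 46L05, 46L10. Secondary: 46L07, 46L30}
\keywords{$C^*$-algebras, norming, cyclic vectors, MASAs, Puk\'anszky invariant}

\begin{abstract}
Let $\A \subseteq \B$ be an inclusion of separable unital $C^*$-algebras. We show that $\A$ norms $\B$, in the sense of Pop, Sinclair, and Smith, if and only if $\A$ has a cyclic vector in a generic irreducible representation of $\B$. More generally, the best constant in the norming inequality is a multiplicity, and the same holds for von Neumann algebras. We then prove two zero--one laws: a ${\rm II}_1$ subfactor of a separable ${\rm II}_1$ factor, or a MASA of the hyperfinite ${\rm II}_1$ factor, is norming as soon as it is norming up to a constant. Finally, every separable unital $C^*$-algebra has a norming MASA, while a separable ${\rm II}_1$ factor has one exactly when it has a MASA with Puk\'anszky invariant $\{1\}$.
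\end{abstract}
\maketitle

\section{Introduction}

Pop, Sinclair, and Smith \cite{PSS} call a $C^*$-inclusion $\A \subseteq \B$ \emph{norming} if the norm of every $X \in M_n(\B)$ equals
\[
 \|X\|_{\A} := \sup\{\|RXC\| : R \in \Ball(\Row_n(\A)),\ C \in \Ball(\Col_n(\A))\}.
\]
The property forces bounded module maps to be completely bounded, and has applications to cohomology and to isomorphisms of operator algebras \cite{PSS,Pitts08}. It has been verified class by class: for Cartan MASAs \cite{SS,PSS}, for regular MASA inclusions with a faithful pseudo-expectation \cite{Pitts17}, for von Neumann algebra crossed products \cite{CS}, and, by Pitts, Smith, and Zarikian, for many reduced crossed products \cite{PSZ}. These arguments typically look for representations in which $\A$ has a cyclic vector, perhaps after a commuting abelian algebra has been adjoined. The method goes back to Smith \cite{Smith}, and it is known to be exhaustive when $\B = B(\H)$ \cite[Theorem 2.7]{PSS}. Locally cyclic representations also describe the minimal operator module structure of a Banach module \cite{Magajna}.

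Our first results show that the method is exhaustive in general. Let $\kappa(\A,\B)$ be the least $K \in [1,\infty]$ such that $\|X\| \leq K\|X\|_{\A}$ for all matrices $X$ over $\B$. For separable $\B$, this constant is the largest multiplicity of $\A$ in the generic irreducible representations of $\B$ (Theorem~\ref{cstar}). For von Neumann algebras $\N \subseteq \M$ with separable predual, it is the least multiplicity of $\N \vee \Z$, where $\Z$ runs over the abelian subalgebras of the commutant of $\M$ in standard form (Theorem~\ref{wstar}). It follows that $\kappa$ is an integer or $\infty$ when $\A$ is abelian, and that norming passes to tensor products.

We next prove that in ${\rm II}_1$ factors finite multiplicity can often be improved to multiplicity one. For a ${\rm II}_1$ subfactor, $\kappa$ is either $1$ or $\infty$, and a simple condition on projections decides which (Theorem~\ref{subfactor}). The same alternative holds for MASAs of the hyperfinite factor (Theorem~\ref{masa}). In particular, every such MASA with bounded Puk\'anszky invariant is norming.

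Finally, we determine when norming MASAs exist. Every separable unital $C^*$-algebra has one; indeed, a generic self-adjoint element generates a norming subalgebra (Theorem~\ref{generic}). A separable ${\rm II}_1$ factor has one if and only if it is s-thin in the sense of Popa \cite{Popa} (Theorem~\ref{sthin}). In the appendix we answer negatively the question of Pitts and Zarikian \cite[Section 7.1, Question 9]{PZ}, repeated in \cite{PSZ}, of whether separable inclusions with a faithful unique pseudo-expectation are norming.

\section{Preliminaries}

\subsection{Standing Assumptions and Notation}

All $C^*$-algebras are unital, and subalgebras contain the unit. We write $PS(\B)$ for the pure state space of $\B$ with the weak-$*$ topology, which is a Baire space, and $(\pi_\phi,\H_\phi,\xi_\phi)$ for the GNS representation of $\phi$. The letter $Y$ denotes a finite column over the larger algebra of an inclusion. The letter $R$ denotes a \textbf{contractive} row of the same length over the smaller algebra, unless another algebra is named.

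A ${\rm II}_1$ factor $\M$ is assumed to have separable predual. It acts on $L^2(\M)$, with trace $\tau$, conjugation $J$, and trace-preserving expectations $E_{\N}$. A \textbf{partition} of a projection is a family of orthogonal projections with that sum. If $\A \subseteq \M$ is a MASA and $x \in L^2(\M)$, then
\begin{equation}\label{pinch}
 \sum_{p \in \cP} pxp \longrightarrow E_{\A}(x) \quad \text{in } L^2(\M)
\end{equation}
along any increasing sequence of finite partitions $\cP$ of $1$ that generates $\A$.

\subsection{Multiplicity}

\begin{definition}
For a $C^*$-algebra $\A \subseteq B(\H)$, let $\mult(\A)$ be the least $K \in [1,\infty]$ such that
\[
 \|\Xi\|^2 \leq K \sup_R \|R\Xi\|^2 \quad \text{for all } n \text{ and all } \Xi \in \H^n.
\]
\end{definition}

By Kaplansky density, $\mult(\A) = \mult(\A'')$. Enlarging $\A$ cannot increase this number. The next lemma justifies its name.

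\begin{lemma}\label{mult}
Let $\A \subseteq B(\H)$, with $\H$ separable.
\begin{enumerate}
\item[i.] $\mult(\A) = 1$ if and only if $\A$ has a cyclic vector.
\item[ii.] If $\A$ has a cyclic set of $d$ vectors, then $\mult(\A) \leq d$.
\item[iii.] Suppose $\A'' = L^\infty(W,\mu)$ is abelian and $\H = \int^\oplus \H_w \, d\mu(w)$. Let $G(w)$ be the Gram matrix of the vectors $\xi_1(w),\dots,\xi_n(w)$, where $\Xi = (\xi_i)$. Then
\[
 \|\Xi\|^2 = \int \Tr G \, d\mu, \qquad \sup_R \|R\Xi\|^2 = \int \lambda_{\max}(G) \, d\mu.
\]
Hence $\mult(\A) = \operatorname{ess\,sup}_w \dim \H_w$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $\A = \A''$.

(i) If $\eta$ is cyclic, the vectors $C\eta$ with $C \in \Col_n(\A)$ are dense in $\H^n$. The polar decomposition $C = V|C|$ gives $\|V^*C\eta\| = \|C\eta\|$, so $\mult(\A) = 1$.

Conversely, $\|\Xi - R^*R\Xi\|^2 \leq \|\Xi\|^2 - \|R\Xi\|^2$. So if $\mult(\A) = 1$, any finite set of vectors lies arbitrarily close to a cyclic subspace. The cyclic vectors of a cyclic subspace are dense in it \cite{DM}. Hence each of the open sets $\{\eta : \dist(\xi,\A\eta) < \eps\}$ is dense, and Baire's theorem gives a cyclic vector.

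(ii) Write $\H$ as a direct sum of $d$ cyclic subspaces. Apply (i) to the summand containing the largest component of $\Xi$.

(iii) Choose $R(w)$ measurably to attain the largest eigenvalue of $G(w)$.
\end{proof}

\subsection{Norming}

Part (i) of the next lemma is a quantitative form of \cite[Lemma 2.4]{PSS}.

\begin{lemma}\label{columns}
Let $\A \subseteq \B$ be a $C^*$-inclusion.
\begin{enumerate}
\item[i.] $\kappa(\A,\B)$ is the least $K$ such that $\|Y\|^2 \leq K \sup_R \|RY\|^2$ for all columns $Y$.
\item[ii.] If $\{\pi_i\}$ is a faithful family of representations of $\B$, then $\kappa(\A,\B) \leq \sup_i \mult(\pi_i(\A))$.
\item[iii.] Every countable subset of $\B$ lies in a separable $C^*$-subalgebra $\B_0$ such that $\kappa(\A \cap \B_0,\B_0) = \kappa(\A,\B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $\|YY^*\|_{\A} \leq \sup_R \|RY\|^2$, the inequality holds with $K = \kappa(\A,\B)$. Suppose it holds for some $K$, and let $X \in M_n(\B)$. Kaplansky density in irreducible representations shows that $\|X\|$ is the supremum of $\|XC\|$ over $C \in \Ball(\Col_n(\B))$. Apply the inequality first to $XC$ and then to $(RX)^*$. This gives
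\[
 \|X\| \leq K^{1/2}\sup_R \|RX\| \leq K\|X\|_{\A}.
\]

(ii) Apply the definition of multiplicity to the vectors $\pi_i(Y)\zeta$, and lift rows from $\pi_i(\A)$ to $\A$.

(iii) First adjoin the entries of a sequence of columns for which $\|Y\|^2/\sup_R\|RY\|^2$ tends to $\kappa(\A,\B)$. For each column $Y$ in a countable dense set of columns over the resulting algebra, adjoin the entries of a sequence of rows approaching $\sup_R \|RY\|$. Repeat this step countably often and take the closure of the union.
\end{proof}

\section{Main Results}

\subsection{Norming implies Cyclicity}

For fixed $K < \infty$, we write
\[
 T(Y,R) := Y^*Y - K\,Y^*R^*RY.
\]
The first proof localizes the norming inequality near a pure state, as in the excision technique of Akemann, Anderson, and Pedersen \cite{AAP}.

\begin{theorem}\label{cstar}
Let $\A \subseteq \B$ be a $C^*$-inclusion with $\B$ separable. There is a dense $G_\delta$ set $\mathcal{G} \subseteq PS(\B)$ such that
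\[
 \kappa(\A,\B) = \sup_{\phi \in \mathcal{G}} \mult(\pi_\phi(\A)).
\]
In particular, the following are equivalent:
\begin{enumerate}
\item[i.] $\A$ norms $\B$;
\item[ii.] $\pi_\phi(\A)$ has a cyclic vector for all $\phi$ in a dense $G_\delta$ subset of $PS(\B)$;
\item[iii.] $\B$ has a faithful family of representations in each of which $\A$ has a cyclic vector.
\end{enumerate}
\end{theorem}

\begin{proof}
A dense set of pure states yields a faithful family of representations. By Lemma~\ref{columns}(ii), it suffices to find $\mathcal{G}$ on which $\mult(\pi_\phi(\A)) \leq K := \kappa(\A,\B)$. We may assume $K < \infty$. We claim that for each $Y$ and $\eps > 0$ the open set
\[
 \mathcal{O}(Y,\eps) = \{\phi \in PS(\B) : \phi(T(Y,R)) < 2\eps \text{ for some } R\}
\]
is dense.

Let $U$ be an open neighborhood of a pure state $\phi_0$ in the state space. We may assume that $\psi(Y^*Y) < \phi_0(Y^*Y) + \eps$ for $\psi \in U$. We may also assume $\phi_0(Y^*Y) > \eps$, since otherwise $\phi_0 \in \mathcal{O}(Y,\eps)$. Being pure, $\phi_0$ is the only state that vanishes on its left kernel. By compactness, there are $h \in \B_+$ with $\phi_0(h) = 0$ and $\delta > 0$ such that every state $\psi$ with $\psi(h) \leq \delta$ lies in $U$.

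Let $d = f(h)$, where $f:[0,\infty) \to [0,1]$ is continuous, $f(0) = 1$, and $f = 0$ on $[\delta,\infty)$. Then $\|Yd\|^2 \geq \phi_0(Y^*Y)$. So there is $R$ with
\[
 K\|RYd\|^2 > \phi_0(Y^*Y) - \eps > 0.
\]
Choose an irreducible representation $\pi$ and a unit vector $\zeta$ with $\|\pi(RYd)\zeta\| = \|RYd\|$. Let $\psi$ be the pure state given by the normalization of $\pi(d)\zeta$. Since $dhd \leq \delta d^2$, we have $\psi \in U$. Since $\|\pi(d)\zeta\| \leq 1$, we have $\psi(Y^*R^*RY) \geq \|RYd\|^2$. Thus $\psi(T(Y,R)) < 2\eps$, proving the claim.

Let $\mathcal{G}$ be the intersection of the sets $\mathcal{O}(Y,1/j)$, where $j \geq 1$ and $Y$ runs over a countable dense set of columns of all lengths. For $\phi \in \mathcal{G}$, the inequality $\|\Xi\|^2 \leq K\sup_R\|\pi_\phi(R)\Xi\|^2$ holds for the dense set of vectors $\Xi = \pi_\phi(Y)\xi_\phi$. Hence it holds for all $\Xi$.
\end{proof}

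For von Neumann algebras, an exhaustion argument takes the place of Baire's theorem.

\begin{lemma}\label{exhaust}
Let $\N \subseteq \M \subseteq B(\H)$ be von Neumann algebras, with $\H$ separable, and let $\Omega$ be a cyclic unit vector for $\M$. Let $\mathcal{Y}$ be a countable set of columns over $\M$. Suppose that for each $Y \in \mathcal{Y}$, each $\eps > 0$, and each non-zero projection $p \in \M$, there are $R$ and a unit vector $\zeta \in p\H$ with $\ip{T(Y,R)\zeta,\zeta} < \eps$. Then there is an abelian von Neumann algebra $\Z \subseteq \M'$ such that
\[
 \|Y\Omega\|^2 \leq K\sup\{\|RY\Omega\|^2 : R \in \Ball(\Row(\N \vee \Z))\} \quad \text{for all } Y \in \mathcal{Y}.
\]
\end{lemma}

\begin{proof}
Fix $Y$, $\eps$, and a non-zero projection $z \in \M'$. The projection $p$ onto $\overline{\M' z\Omega}$ is non-zero and lies in $\M$. By hypothesis, there are $R$ and $y \in \M'$ with $\ip{(T(Y,R)-\eps)yz\Omega,yz\Omega} < 0$. So the normal hermitian functional
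\[
 x \mapsto \ip{(T(Y,R)-\eps)x\Omega,\Omega}
\]
on $z\M' z$ is negative at the positive element $zy^*yz$. It is therefore negative at some projection below $z$.

By maximality, every countable partition of $1$ in $\M'$ has a refinement $(z_j)$ for which there are rows $R_j$ satisfying $\sum_j \ip{T(Y,R_j)z_j\Omega,\Omega} \leq \eps$. The row $R = \sum_j R_jz_j$ is contractive, and $\|Y\Omega\|^2 - K\|RY\Omega\|^2 \leq \eps$. Refine successively for all pairs $(Y,1/j)$, and let $\Z$ be generated by the resulting partitions.
\end{proof}

\begin{theorem}\label{wstar}
Let $\N \subseteq \M \subseteq B(\H)$ be von Neumann algebras, where $\H$ is separable and $\M$ has a cyclic vector. Then
\[
 \kappa(\N,\M) = \min\{\mult(\N \vee \Z) : \Z \subseteq \M' \text{ an abelian von Neumann algebra}\}.
\]
In particular, a von Neumann subalgebra $\N$ of a ${\rm II}_1$ factor $\M$ is norming if and only if $L^2(\M) = \overline{\operatorname{span}}\,\N\xi\B$ for some vector $\xi$ and some abelian von Neumann subalgebra $\B \subseteq \M$.
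\end{theorem}

\begin{proof}
The inequality $\leq$ is the argument of \cite{SS}. Given $\Z$, we have
\[
 \|Y\|^2 \leq \mult(\N \vee \Z)\sup\{\|R'Y\|^2 : R' \in \Ball(\Row(C^*(\N,\Z)))\}.
\]
An irreducible representation $\pi$ of $C^*(\M,\Z)$ is scalar on $\Z$. So $\pi(R')$ is a contractive row over $\pi(\N)$, and $\|\pi(R'Y)\| \leq \sup_R\|RY\|$. Now take the supremum over $\pi$.

For the reverse inequality, suppose $K = \kappa(\N,\M) < \infty$. Given $Y$, $\eps$, and $p$, Lemma~\ref{columns}(i) applied to $Yp$ provides $R$ and a unit vector $\zeta \in p\H$ with
\[
 K\|RY\zeta\|^2 > \|Yp\|^2 - \eps \geq \|Y\zeta\|^2 - \eps.
\]
Apply Lemma~\ref{exhaust} to a set $\mathcal{Y}$ for which the vectors $Y\Omega$ are dense in every $\H^n$. This gives $\Z$ with $\mult(\N \vee \Z) \leq K$. The last assertion follows from Lemma~\ref{mult}(i), since $\M' = J\M J$.
\end{proof}

\begin{corollary}
If $\A \subseteq \B$ is any $C^*$-inclusion with $\A$ abelian, then $\kappa(\A,\B)$ is an integer or $\infty$. In particular, $\A$ norms $\B$ whenever $\kappa(\A,\B) < 2$.
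\end{corollary}

\begin{proof}
Reduce to separable $\B$ by Lemma~\ref{columns}(iii), and combine Theorem~\ref{cstar} with Lemma~\ref{mult}(iii).
\end{proof}

\begin{corollary}
If $\A_i$ norms $\B_i$ for $i = 1,2$, then $\A_1 \otimes_{\min} \A_2$ norms $\B_1 \otimes_{\min} \B_2$. The same holds for von Neumann tensor products of algebras with separable preduals.
\end{corollary}

\begin{proof}
By Lemma~\ref{columns}(iii), we may assume that the $\B_i$ are separable. Tensor the faithful families of Theorem~\ref{cstar}(iii), and tensor their cyclic vectors. In the von Neumann case, tensor the algebras $\Z$ of Theorem~\ref{wstar}.
\end{proof}

\subsection{Finite Multiplicity implies Norming}

Both proofs in this section begin by nearly minimizing a concave function of the vector states on the subalgebra. Near the minimum, all vectors in some corner of $\M$ look alike to the subalgebra, and this contradicts finite multiplicity. The strategy is reminiscent of the purification theorem of Maassen and K\"ummerer \cite{MK}.

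\begin{theorem}\label{subfactor}
For an inclusion $\N \subseteq \M$ of ${\rm II}_1$ factors, the following are equivalent:
\begin{enumerate}
\item[i.] $\N$ norms $\M$;
\item[ii.] $L^2(\M)$ is a finitely generated Hilbert $\N$--$\B$ bimodule for some abelian von Neumann subalgebra $\B \subseteq \M$;
\item[iii.] $\kappa(\N,\M) < \infty$;
\item[iv.] for every non-zero projection $f \in \M$ and every $\eps > 0$, there is a projection $q \in \N$ with $\tau(q) < \eps$ and $\|qf\| > 1 - \eps$.
\end{enumerate}
\end{theorem}

\begin{proof}
The implications (i $\implies$ ii $\implies$ iii) follow from Theorem~\ref{wstar} and Lemma~\ref{mult}(ii).

(iii $\implies$ iv) For $\xi \in L^2(\M)$, put $\rho_\xi = E_{\N}(\xi\xi^*) \in L^1(\N)$, and let
\[
 \alpha = \inf\{\tau(\rho_\xi^{1/2}) : \xi \in fL^2(\M),\ \|\xi\|_2 = 1\}.
\]
For a unit vector $\xi$, the projection $q = \chi_{(t,\infty)}(\rho_\xi)$ satisfies $\tau(q) \leq 1/t$ and $\|(1-q)\xi\|_2^2 \leq t^{1/2}\tau(\rho_\xi^{1/2})$. So it suffices to prove that $\alpha = 0$.

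Suppose $\alpha > 0$, and let $0 < \eps < 1$. Choose a unit vector $\xi_0 \in fL^2(\M)$ with $\tau(\rho_{\xi_0}^{1/2})^2 < (1+\eps)\alpha^2$. Let $g \in \N$ be the truncation of $\rho_{\xi_0}^{1/2}$ to an interval $[\eta,\eta^{-1}]$, and put $h = \tau(g)g^{-1}$. As $\eta \to 0$, both $\tau(g)$ and $\tau(g^{-1}\rho_{\xi_0})$ tend to $\tau(\rho_{\xi_0}^{1/2})$. For small $\eta$ we therefore have
\[
 \tau(h^{-1}) = 1, \qquad \|h^{-1}\|_2 \leq 2/\alpha, \qquad \ip{h\xi_0,\xi_0} < (1+\eps)\alpha^2.
\]
Let $p = \chi_{[0,2]}(h)$. Then $1 \leq \frac12 + \tau(ph^{-1}) \leq \frac12 + \frac{2}{\alpha}\tau(p)^{1/2}$, so $\tau(p) \geq \alpha^2/16$.

The spectral projection $e \in f\M f$ of $fhf$ for $[0,(1+\eps)\alpha^2]$ is non-zero. For every unit vector $\xi \in eL^2(\M)$,
\[
 \|h^{1/2}\rho_\xi^{1/2} - \alpha h^{-1/2}\|_2^2 = \tau(h\rho_\xi) - 2\alpha\tau(\rho_\xi^{1/2}) + \alpha^2 \leq \eps\alpha^2.
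\]
Multiplying on the left by $\alpha^{-1}ph^{1/2}$ gives $\|\alpha^{-1}ph\rho_\xi^{1/2} - p\|_2 \leq \sqrt{2\eps}$. Put $z = \alpha^{-1}phe$. It follows that $|\ip{az\xi,z\xi} - \tau(ap)| \leq 5\sqrt{\eps}\,\|a\|$ for all $a \in \N$. Since the norm is at most twice the numerical radius,
\begin{equation}\label{flat}
 \|z^*az - \tau(ap)e\| \leq 10\sqrt{\eps}\,\|a\|, \quad a \in \N.
\end{equation}

Given $s \geq 1$, choose partial isometries $v_1,\dots,v_s \in e\M e$ with a common non-zero initial projection and orthogonal ranges. Let $Y$ be the column $(zv_j)$. By \eqref{flat}, $\|Y\|^2 \geq s(\alpha^2/16 - 10\sqrt{\eps})$. For $R = (r_j)$, \eqref{flat} also gives
\[
 \|RY\|^2 = \Big\|\sum_{j,l} v_j^*z^*r_j^*r_lzv_l\Big\| \leq \sum_j \tau(r_j^*r_j) + 10s^2\sqrt{\eps} \leq 1 + 10s^2\sqrt{\eps}.
\]
Letting $\eps \to 0$, we get $\kappa(\N,\M) \geq s\alpha^2/16$ for every $s$. This contradicts (iii).

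(iv $\implies$ i) Let $x \in \M$, let $e \in \M$ be a non-zero projection, and let $\eps,\delta > 0$. We claim that there are a non-zero projection $e' \leq e$ and a projection $q \in \N$ with $\tau(q) < \delta$ and $\|(1-q)xe'\| \leq \eps$. It suffices to find $q$ and $\xi \in eL^2(\M)$ with $\|(1-q)x\xi\|_2 < \eps\|\xi\|_2$, and then take a spectral projection. If $x$ is not bounded below on $eL^2(\M)$, use $q = 0$. Otherwise $xeL^2(\M) = fL^2(\M)$ for a non-zero projection $f \in \M$, and (iv) applies.

Now let $Y = (x_1,\dots,x_n)^t$, and let $e$ be the spectral projection of $Y^*Y$ for $[\|Y\|^2-\eps,\|Y\|^2]$. Apply the claim $n$ times with $\delta = n^{-2}$, and take the supremum of the resulting projections in $\N$. We obtain a non-zero $e' \leq e$ and $q \in \N$ with $\tau(q) \leq 1/n$ and $\|(1-q)x_ie'\| \leq \eps$ for all $i$. Choose $u_i \in \N$ with $u_i^*u_j = \delta_{ij}q$. The row $R = (u_i)$ is contractive, and
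\[
 \|RYe'\|^2 = \Big\|\sum_i e'x_i^*qx_ie'\Big\| \geq \|Y\|^2 - \eps - n\eps^2.
\]
Thus $\N$ norms $\M$.
\end{proof}

Condition (iv) can be checked in the absence of any normalizers.

\begin{corollary}
Let $H \subseteq G$ be countable ICC groups. If every intersection of finitely many conjugates of $H$ is infinite, then $L(H)$ norms $L(G)$.
\end{corollary}

\begin{proof}
Given $f$ and $\eps$, choose a finite sum $y = \sum_{g \in F}c_gu_g$ with $\|f-y\|_2 < \eps\|f\|_2$. The algebra of the group $\bigcap_{g \in F}g^{-1}Hg$ is diffuse, so it contains a partition of $1$ into projections of trace less than $\eps/|F|$. One of these, $e$, satisfies $\|(f-y)e\|_2 < \eps\|fe\|_2$. Then $q = \bigvee_{g \in F}u_geu_g^*$ lies in $L(H)$, has trace less than $\eps$, and satisfies $qye = ye$. Hence $\|(1-q)fe\|_2 < \eps\|fe\|_2$, and (iv) holds.
\end{proof}

For abelian subalgebras, maximality is needed. If $\A \subseteq \M$ is a Cartan MASA, then $\kappa(\A \otimes 1,\M \otimes M_k) = k$. The upper bound comes from Theorem~\ref{wstar}, and the lower bound from the column $(1 \otimes e_{j1})_j$.

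\begin{theorem}\label{masa}
Let $\A$ be a MASA in the hyperfinite ${\rm II}_1$ factor $\M$. If $\kappa(\A,\M) < \infty$, then $\A$ norms $\M$.
\end{theorem}

\begin{proof}
By Theorem~\ref{wstar}, there is an abelian $\B \subseteq \M$ with $m := \mult(\A \vee J\B J) < \infty$. We may assume that $\B$ is a MASA. Conjugating $\B$ by a unitary of $\M$ does not change $m$. We regard elements of $L^1(\A)$ as functions and write $\int$ for the trace.

Fix $x_1,x_2 \in \M$ and a non-zero projection $f \in \M$. Put
\[
 G_\xi = \big[E_{\A}(x_i\xi\xi^*x_j^*)\big]_{i,j=1}^2, \qquad
 \alpha = \inf\Big\{\int (\det G_\xi)^{1/2} : \xi \in fL^2(\M),\ \|\xi\|_2 = 1\Big\}.
\]
It suffices to prove that $\alpha$ is always $0$. Indeed, for $Y = (x_1,x_2)^t$, Lemma~\ref{mult}(iii) gives
\[
 \|Y\xi\|^2 - \sup_R\|RY\xi\|^2 = \int \lambda_{\min}(G_\xi) \leq \int (\det G_\xi)^{1/2}.
\]
So Lemma~\ref{exhaust} applies with $K = 1$ to a countable $\|\cdot\|_2$-dense set of columns of length two. For the resulting abelian algebra $\A \vee \Z$, the Gram matrix of any two vectors is singular almost everywhere. Thus $\mult(\A \vee \Z) = 1$, and $\A$ norms $\M$.

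Suppose then that $\alpha > 0$. Let $0 < \eps < 1$ and $\delta = 4\sqrt{\eps}$.

\smallskip
\emph{Step 1: a corner on which two elements look alike.} Choose a unit vector $\xi_0 \in fL^2(\M)$ with $\int(\det G_{\xi_0})^{1/2} < (1+\eps)\alpha$. Let $G^\eta = G_{\xi_0} + \eta(\Tr G_{\xi_0})I$. Put $h = (\det G^\eta)^{1/2}(G^\eta)^{-1}$ where $G_{\xi_0} \neq 0$, and $h = I$ elsewhere. Then $h \in M_2(\A)$ is positive and $\det h = 1$. Moreover $\frac12\Tr(hG_{\xi_0}) \leq (\det G^\eta)^{1/2}$, so for small $\eta > 0$,
\[
 \tfrac12\int\Tr(hG_{\xi_0}) < (1+\eps)\alpha.
\]
Define $(y_1,y_2)^t = \alpha^{-1/2}h^{1/2}(x_1,x_2)^t$. The spectral projection $e \in f\M f$ of $\frac12 f(y_1^*y_1 + y_2^*y_2)f$ for $[0,1+\eps]$ is non-zero. Put $z_i = y_ie$.

For a unit vector $\xi \in eL^2(\M)$, let $\lambda_1 \geq \lambda_2$ be the eigenvalues of
\[
 G'_\xi := \big[E_{\A}(z_i\xi\xi^*z_j^*)\big] = \alpha^{-1}h^{1/2}G_\xi h^{1/2}.
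\]
Then
\[
 1 \leq \int\sqrt{\lambda_1\lambda_2} \leq \tfrac12\int(\lambda_1+\lambda_2) \leq 1+\eps.
\]
Hence $\int(\sqrt{\lambda_1}-\sqrt{\lambda_2})^2 \leq 2\eps$ and $\int(\sqrt{\lambda_1}+\sqrt{\lambda_2})^2 \leq 8$. By Cauchy--Schwarz, $\int(\lambda_1-\lambda_2) \leq \delta$. The function $\lambda_1-\lambda_2$ dominates both the off-diagonal entries of $G'_\xi$ and the difference of its diagonal entries. Writing $\Delta(a) = z_1^*az_1 - z_2^*az_2 \in e\M e$, we conclude that
\begin{equation}\label{alike}
 |\ip{\Delta(a)\xi,\xi}| \leq \delta\|a\|\,\|\xi\|_2^2, \quad a \in \A,\ \xi \in eL^2(\M).
\end{equation}
Taking $\xi$ proportional to $e$, we also get
\begin{equation}\label{orth}
 \|E_{\A}(z_1z_2^*)\|_1 \leq \delta\tau(e), \qquad \|z_1\|_2^2 + \|z_2\|_2^2 \geq 2\tau(e).
\end{equation}

\smallskip
\emph{Step 2: finite multiplicity upgrades \eqref{alike}.} We claim that for every finite partition $\cP \subseteq \A$ of $1$,
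\begin{equation}\label{upper}
 \sum_{p \in \cP}\|\Delta(p)\|_1 \leq 3m\delta\tau(e).
\end{equation}
Let $\mathcal{F} \cong M_s$ be a unital subalgebra of $e\M e$, with matrix units $e_{jl}$. After conjugating $\B$, we may assume $e_{11} \in \B$. Write $\A \vee J\B J = L^\infty(W,\mu)$ and $L^2(\M) = \int^\oplus\H_w\,d\mu(w)$, where $\dim\H_w \leq m$. For $\zeta \in \bbC^s$, put $v_\zeta = \sum_j\zeta_je_{j1}$. Define hermitian $s \times s$ matrices $D(w)$ by
\[
 \ip{D(w)\zeta,\zeta} = \|(z_1v_\zeta)(w)\|^2 - \|(z_2v_\zeta)(w)\|^2.
\]
Each $D(w)$ has rank at most $2m$.

The unit ball of $\A \vee J\B J$ is the strong closure of the operators $\sum_qa_qJqJ$, where $q$ runs over a finite partition of $1$ in $\B$ and $a_q \in \Ball(\A)$. Applying \eqref{alike} to the vectors $v_\zeta q$ therefore gives
\[
 \int|\ip{D(w)\zeta,\zeta}|\,d\mu(w) \leq \delta\|v_\zeta\|_2^2 = \delta\tau(e)\|\zeta\|^2/s.
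\]

Let $\zeta$ be a standard complex Gaussian vector. For a hermitian matrix $D$ with eigenvalues $d_j$, the variable $\ip{D\zeta,\zeta}$ is distributed as $\sum_jd_jX_j$, with independent standard exponential variables $X_j$. Since $\mathbb{E}|X_1-b| \geq \log 2$ for all real $b$, conditioning on all but one $X_j$ gives $\mathbb{E}|\ip{D\zeta,\zeta}| \geq (\log 2)\|D\|$. As $\mathbb{E}\|\zeta\|^2 = s$, we obtain
\[
 \int\Tr|D(w)|\,d\mu(w) \leq \frac{2m}{\log 2}\,\delta\tau(e) \leq 3m\delta\tau(e).
\]

The projections $p \in \cP$ correspond to disjoint subsets of $W$. The integral of $D$ over the subset corresponding to $p$ is the matrix $[\tau(e_{1j}\Delta(p)e_{l1})]_{j,l}$, whose trace norm is $\|E_{\mathcal{F}}(\Delta(p))\|_1$. Thus $\sum_p\|E_{\mathcal{F}}(\Delta(p))\|_1 \leq 3m\delta\tau(e)$. Since $e\M e$ is hyperfinite, we may let $\mathcal{F}$ increase to $e\M e$. This proves \eqref{upper}.

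\smallskip
\emph{Step 3: maximality contradicts \eqref{upper}.} For $x,y \in \M$, the Powers--St\o rmer inequality gives
\[
 \|x^*x-y^*y\|_1 \geq \big\|\,|x|-|y|\,\big\|_2^2 \geq \|x\|_2^2 + \|y\|_2^2 - 2\|xy^*\|_1.
\]
Take $x = pz_1$ and $y = pz_2$, and sum over $p \in \cP$:
\[
 \sum_{p \in \cP}\|\Delta(p)\|_1 \geq \|z_1\|_2^2 + \|z_2\|_2^2 - 2\Big\|\sum_{p \in \cP}pz_1z_2^*p\Big\|_1.
\]
By \eqref{pinch}, \eqref{orth}, and \eqref{upper}, we get $2 - 2\delta \leq 3m\delta$. This is false for small $\eps$.
\end{proof}

The \textbf{Puk\'anszky invariant} of a MASA $\A \subseteq \M$ is the set of multiplicities of $\A \vee J\A J$ on $L^2(\M) \ominus L^2(\A)$. Its supremum is $\mult(\A \vee J\A J)$. In the hyperfinite factor, every non-empty subset of $\mathbb{N} \cup \{\infty\}$ occurs \cite{White}. Theorems~\ref{wstar} and~\ref{masa} give the following.

\begin{corollary}
Every MASA of the hyperfinite ${\rm II}_1$ factor whose Puk\'anszky invariant is a finite subset of $\mathbb{N}$ is norming.
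\end{corollary}

\begin{remark}
The converse fails. For a Bernoulli shift, the MASA $L(\mathbb{Z}) \subseteq L^\infty(X) \rtimes \mathbb{Z}$ has invariant $\{\infty\}$. It is norming by Theorem~\ref{wstar}, with $\B = L^\infty(X)$ and $\xi = 1$.
\end{remark}

\subsection{Existence of Norming MASAs}

\begin{theorem}\label{generic}
Let $\B$ be a separable $C^*$-algebra. For all $h$ in a dense $G_\delta$ subset of $\B_{sa}$, the abelian algebra $C^*(1,h)$ norms $\B$. In particular, $\B$ has a norming MASA.
\end{theorem}

\begin{proof}
The algebra $\B$ has a countable faithful family of irreducible representations on separable Hilbert spaces. Fix one of them, $\pi:\B \to B(\H)$, together with $\Xi \in \H^n$ and $\eps > 0$. Let $\mathcal{O}$ be the set of $h \in \B_{sa}$ for which there are $\eta \in \H$ and polynomials $f_i$ with
\[
 \big\|\Xi - (f_i(\pi(h))\eta)_i\big\| < \eps.
\]
This set is open, and we show that it is dense.

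Let $h \in \B_{sa}$ and $\delta > 0$. There is a self-adjoint $k \in B(\H)$, with $\|k\| \leq \delta$, such that $\pi(h)+k$ is diagonal with distinct eigenvalues. To find it, approximate $\pi(h)$ by an operator with finite spectrum and then separate the eigenvalues. The operator $\pi(h)+k$ has a cyclic vector $\eta$, so the displayed inequality holds for suitable $f_i$ with $\pi(h)+k$ in place of $\pi(h)$. By Kaplansky density, $k$ is a strong limit of operators $\pi(b)$ with $b \in \B_{sa}$ and $\|b\| \leq \delta$. Hence $h+b \in \mathcal{O}$ for some such $b$.

Intersect the sets $\mathcal{O}$ over all $\pi$ in the family, a countable dense set of $\Xi$, and $\eps = 1/j$. For $h$ in the intersection, the first paragraph of the proof of Lemma~\ref{mult} shows that $\mult(\pi(C^*(1,h))) = 1$ for every $\pi$ in the family. By Lemma~\ref{columns}(ii), $C^*(1,h)$ norms $\B$, and so does every MASA containing $h$.
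\end{proof}

Following Popa \cite{Popa}, a ${\rm II}_1$ factor is \textbf{s-thin} if it has a MASA $\C$ such that $\C \vee J\C J$ is maximal abelian in $B(L^2(\M))$. Equivalently, $\C$ has Puk\'anszky invariant $\{1\}$. The next proof builds $\C$ by successive refinement, as in \cite{Popa}.

\begin{theorem}\label{sthin}
A ${\rm II}_1$ factor $\M$ has a norming MASA if and only if it is s-thin.
\end{theorem}

\begin{proof}
An s-thin factor has a norming MASA by Theorem~\ref{wstar}. Conversely, suppose $\M$ has a norming MASA $\A$. By the same theorem, there is a MASA $\B$ such that $\A \vee J\B J$ has a cyclic vector.

For a tuple $\xi = (\xi_i)$ in $L^2(\M)$, let $d(\xi)$ be the minimum of $\sum_i\dist(\xi_i,\ell)^2$ over all one-dimensional subspaces $\ell$. For finite partitions $\cP$ and $\cQ$ of projections $e$ and $f$, and a tuple $\xi$ in $eL^2(\M)f$, put
\[
 D(\xi;\cP,\cQ) = \sum_{p \in \cP,\ q \in \cQ}d(p\xi q).
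\]
This is the squared distance from $\xi$ to the set of tuples $(t_i\eta)_i$, where $\eta \in L^2(\M)$ and each $t_i$ is in the span of the projections $pJqJ$. It decreases when the partitions are refined or when entries of $\xi$ are deleted. Call a partition \emph{dyadic} if it consists of $2^r$ projections of equal trace, for some $r$.

We claim that, given $\xi$ and $\eps > 0$, every dyadic partition $\cP$ of $1$ has a dyadic refinement $\cP'$ with
\begin{equation}\label{halve}
 D(\xi;\cP',\cP') \leq \tfrac12D(\xi;\cP,\cP) + 2\eps.
\end{equation}
First refine $\cP$ dyadically inside a MASA containing it. By \eqref{pinch}, we may thus assume $\sum_{p \in \cP}d(p\xi p) < \eps$. Write $\cP = \{p_a\}$. Choose projections $e \in \A$ and $f \in \B$ with the same trace as the $p_a$, and partial isometries with
\[
 v_a^*v_a = w_a^*w_a = p_a, \qquad v_av_a^* = e, \qquad w_aw_a^* = f.
\]
Let $\theta$ be the tuple in $eL^2(\M)f$ consisting of all $v_a\xi_iw_b^*$ and all $v_a\xi_i^*w_b^*$. The restriction of $\A \vee J\B J$ to $eL^2(\M)f$ has a cyclic vector. So there are dyadic partitions $\mathcal{E} \subseteq \A$ of $e$ and $\mathcal{F} \subseteq \B$ of $f$, of the same size, with $D(\theta;\mathcal{E},\mathcal{F}) < \eps/|\cP|^2$.

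By averaging over subsets, there is a set $I$ of indices such that the pairs $(a,b)$ with exactly one member in $I$ carry at least half of $\sum_{a \neq b}d(p_a\xi p_b)$. Define $\cP'$ by splitting $p_a$ into $v_a^*\mathcal{E}v_a$ for $a \in I$, and into $w_a^*\mathcal{F}w_a$ for $a \notin I$. If $a \in I$ and $b \notin I$, the block $(a,b)$ contributes less than $\eps/|\cP|^2$ to $D(\xi;\cP',\cP')$. Taking adjoints, so does the block $(b,a)$. The contributions of the other blocks do not increase. This proves \eqref{halve}.

Iterating, we obtain increasing dyadic partitions $\cP_k$ with $D(\xi;\cP_k,\cP_k) \to 0$ for a countable dense set of tuples of each length. Let $\C$ be the von Neumann algebra they generate. Then $\mult(\C \vee J\C J) = 1$, so this abelian algebra has a cyclic vector and is maximal abelian. Any $x \in \C' \cap \M$ therefore lies in $\C \vee J\C J$. Applying $x$ to $1 \in L^2(\M)$ gives $x \in L^2(\C)$, so $\C$ is a MASA.
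\end{proof}

\section{Concluding Remarks and Open Questions}

Theorem~\ref{sthin} translates known results on s-thin factors into statements about norming:
\begin{enumerate}
\item A ${\rm II}_1$ factor with a norming MASA has uncountably many non-conjugate singular norming MASAs, by \cite{Popa}.
\item There are ${\rm II}_1$ factors with a norming MASA and no Cartan subalgebra, by \cite{KV}.
\item Since $L(\bbF_n)$ is not s-thin for $n \geq 2$ \cite{Dykema}, it has no norming MASA. In contrast, $C_r^*(\bbF_n)$ has one by Theorem~\ref{generic}.
\end{enumerate}

Hyperfiniteness entered the proof of Theorem~\ref{masa} only at the end of Step 2, but we have not been able to remove it.

\begin{question}
Is $\kappa(\A,\M) \in \{1,\infty\}$ for every MASA $\A$ of every ${\rm II}_1$ factor $\M$?
\end{question}

Step 2 also requires a uniform bound on the multiplicity.

\begin{question}
Is a MASA of the hyperfinite ${\rm II}_1$ factor norming whenever its Puk\'anszky invariant omits $\infty$?
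\end{question}

\appendix
\section{Comparisons}

\subsection{The Pure Extension Property does not imply Norming}

The ingredients of the following example are old. The extension property for such inclusions goes back to Anderson \cite{Anderson} and Archbold \cite{Archbold}, and the generator MASA of $L(\bbF_2)$ was shown to be non-norming in \cite{PSS}.

\begin{proposition}
Let $\bbF_\infty$ be freely generated by $u,v_1,v_2,\dots$, and put $\A = C^*(u) \subseteq \B = C_r^*(\bbF_\infty)$. Every pure state of $\A$ extends uniquely to $\B$, and the inclusion has a faithful unique pseudo-expectation. However, $\kappa(\A,\B) = \infty$.
\end{proposition}

\begin{proof}
Let $w$ be a reduced word whose first and last letters are not $u^{\pm1}$. Let $Q_j$ be the projection onto the words that begin with $u^j$ followed by some $v_i^{\pm1}$. These projections are orthogonal, and $(1-Q_j)u^jwu^{-j}(1-Q_j) = 0$. Hence
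\[
 \Big\|\frac1n\sum_{j=1}^nu^jwu^{-j}\Big\| \leq \frac{2}{\sqrt{n}}.
\]
A state extending a character of $\A$ has $u$ in its multiplicative domain, so it vanishes on every $u^awu^b$. The extension is therefore unique. By \cite[Appendix A.1]{PSZ}, the pseudo-expectation is unique as well, so it is the canonical faithful conditional expectation.

Now let $Y = (v_1,\dots,v_n)^t$, so that $\|Y\|^2 = n$, and let $R = (a_j)$. Let $P_j$ be the projection onto the words beginning with $v_j^{-1}$. The column $(v_jP_j)$ is contractive, so $\|\sum_ja_jv_jP_j\| \leq 1$. For a unit vector $\xi$, the vector $a_jv_j(1-P_j)\xi$ is supported on words of the form $u^kv_j\cdots$, and its norm is at most $\|a_j\|_2$. These vectors are orthogonal, and $\sum_j\|a_j\|_2^2 \leq 1$. Thus $\|RY\| \leq 2$, and $\kappa(\A,\B) \geq n/4$ for every $n$.
\end{proof}

\end{document}
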